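\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Packing and covering directed cycles in graphs excluding a minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in digraphs whose underlying graph has no $K_t$-minor, the minimum size of a set of vertices meeting all directed cycles is at most $c_t$ times the maximum number of vertex-disjoint directed cycles, where $c_t$ depends only on $t$. A class of graphs closed under subgraphs admits such a linear bound only if it excludes a minor. In the planar case we also prove a linear bound for the $r$-neighborhoods of directed cycles, with a constant independent of $r$. This contains the packing and covering theorem for balls in planar graphs.
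\end{abstract}
\maketitle

\section{Introduction}

For a hypergraph $\cH$, let $\nu(\cH)$ be the largest number of pairwise disjoint edges, and let $\tau(\cH)$ be the smallest size of a \emph{transversal}, a set of vertices meeting all edges. A \emph{fractional matching} gives nonnegative weights to the edges, with total at most $1$ at each vertex. A \emph{fractional transversal} gives nonnegative weights to the vertices, with total at least $1$ in each edge. Their optimal total weights satisfy
\[\nu(\cH)\le\nu^*(\cH)=\tau^*(\cH)\le\tau(\cH).\]
A class of hypergraphs has the \emph{Erd\H os-P\'osa property} if $\tau$ is bounded on it by a function of $\nu$. The best one can hope for is a linear function.

Excluding a minor is known to give linear bounds in several cases. For cycles in undirected graphs, the bound $\Theta(\nu\log\nu)$ of Erd\H os and P\'osa~\cite{EP} becomes linear in every proper minor-closed class~\cite{BD}, and the same happens for models of a connected planar graph~\cite{FST}. Bousquet, Cames van Batenburg, Esperet, Joret, Lochet, Muller, and Pirot~\cite{Balls} proved a linear bound for balls in $K_t$-minor-free graphs, confirming a conjecture of Chepoi, Estellon, and Vax\`es on planar graphs. Their fractional argument descends from the work of Reed and Shepherd~\cite{RS} on the other classical example, directed cycles. This paper settles that example.

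\medskip

Our digraphs may have loops and parallel or opposite arcs, and a loop counts as a directed cycle. The \emph{underlying graph} is obtained by forgetting directions, loops, and multiplicities. We write $\nu(D)$, $\tau(D)$, and so on for the parameters of the hypergraph formed by the vertex sets of the directed cycles of $D$.

Reed, Robertson, Seymour, and Thomas~\cite{RRST} proved that directed cycles have the Erd\H os-P\'osa property. Alon showed that the bound cannot be better than $\Omega(\nu\log\nu)$ (see~\cite{RRST}). In planar digraphs a linear bound follows from the inequalities $\nu^*=O(\nu)$ of Reed and Shepherd~\cite{RS} and $\tau=O(\tau^*)$ of Goemans and Williamson~\cite{GW}. These were extended to orientable surfaces by Schlomberg, Thiele, and Vygen~\cite{STV} and by Sun~\cite{Sun}, respectively. To our knowledge, neither inequality was known for general minor-closed classes.

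\begin{thm}[Main result]\label{thm:main}
For each $t\ge1$ there is a constant $c_t$ such that every digraph $D$ whose underlying graph has no $K_t$-minor satisfies $\tau(D)\le c_t\cdot\nu(D)$.
\end{thm}

In particular, the optimum of the natural linear program estimates both the directed feedback vertex set number and the directed cycle packing number within a factor $c_t$. The hypothesis cannot be weakened.

\begin{cor}\label{cor:char}
Let $\mathcal C$ be a class of graphs closed under taking subgraphs. There is a constant $c$ such that $\tau(D)\le c\cdot\nu(D)$ for all orientations $D$ of graphs in $\mathcal C$ if and only if some complete graph is a minor of no graph in $\mathcal C$.
\end{cor}

In the plane we can treat directed cycles and balls together. For a vertex, set, or subgraph $A$ of a graph, let $B_r(A)$ be the set of vertices at distance at most $r$ from $A$.

\begin{thm}[Planar version, all radii]\label{thm:planar}
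There is a constant $c$ with the following property. Let $G$ be a planar graph, let $D$ be a digraph whose underlying graph is a subgraph of $G$, and let $r\ge0$ be an integer. Let $\cH$ have an edge $B_r(C)$ for each directed cycle $C$ of $D$, with distances taken in $G$. Then $\tau(\cH)\le c\cdot\nu(\cH)$.
\end{thm}

Thus, if at most $k$ directed cycles can be pairwise at distance more than $2r$, then $ck$ balls of radius $r$ meet all directed cycles. When $D$ consists of loops, this is the conjecture of Chepoi, Estellon, and Vax\`es proved in~\cite{Balls}. When $r=0$, it is the planar result of~\cite{RS,GW}. Related theorems are known for far-apart undirected cycles in general graphs~\cite{DJMM}, and for far-apart paths in graphs on surfaces~\cite{BPP} and in minor-free graphs~\cite{Liu}. They use larger balls and do not give linear bounds.

\medskip

Theorem~\ref{thm:main} is proved along the Graph Minor Structure Theorem. This requires all surfaces, orientable or not, and we give full proofs of the next two statements.

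\begin{thm}[Fractional matchings]\label{thm:pack}
For each surface $\Sigma$ there is a constant $a_\Sigma$ such that $\nu^*(D)\le a_\Sigma\cdot\nu(D)$ for every digraph $D$ embedded in $\Sigma$.
\end{thm}

\begin{thm}[Fractional transversals]\label{thm:cover}
For each surface $\Sigma$ there is a constant $b_\Sigma$ such that $\tau(D)\le b_\Sigma\cdot\tau^*(D)$ for every digraph $D$ embedded in $\Sigma$.
\end{thm}

We reduce Theorem~\ref{thm:cover} to the planar case by applying the flatness theorem for lattices to the homology classes of circulations. The remaining obstacle is that directed cycles may cross inside vortices. We show that once the cycles avoiding the vortices are destroyed, what is left has bounded directed treewidth.

\smallskip

Section~\ref{sec:hyp} contains two lemmas on hypergraphs, and Section~\ref{sec:planar} proves Theorem~\ref{thm:planar}. Sections~\ref{sec:pack} and~\ref{sec:cover} deal with surfaces, and Section~\ref{sec:vortex} with vortices. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:concl} gives the construction behind Corollary~\ref{cor:char} and two open problems.

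\section{Hypergraphs, balls, and faces}\label{sec:hyp}

The first lemma is the sampling argument of~\cite[Lemma 3]{Balls}, followed by Tur\'an's theorem. Consider a set of \emph{objects} and a set of \emph{witnesses}, with an incidence relation between them. A pair in a set $S$ of objects is \emph{exposed in $S$} if some witness is incident with these two objects and with no other object of $S$.

\begin{lemma}\label{lem:sample}
Suppose that there are $n$ objects, that each witness is incident with at most $q\ge2$ objects, and that each set $S$ of objects has at most $d|S|$ exposed pairs. Then there is a set of at least $n/(2\ee dq+1)$ objects, no two of which share a witness.
\end{lemma}

\begin{proof}
Let $m$ be the number of pairs sharing a witness. Put each object in $S$ independently with probability $1/q$. Each of the $m$ pairs is exposed in $S$ with probability at least $q^{-2}(1-1/q)^{q-2}\ge1/(\ee q^2)$. Hence $m/(\ee q^2)\le dn/q$. The graph formed by these pairs has average degree at most $2\ee dq$, and Tur\'an's theorem applies.
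\end{proof}

Let $M$ be a connected plane multigraph. A \emph{region} is a nonempty set $Q$ of faces that is connected in the dual graph. We write $V(Q)$ for the set of vertices incident with a face of $Q$. The \emph{interior} of $Q$ is the union of its faces and of the open edges having both sides in $Q$. It is connected, and disjoint regions have disjoint interiors.

The next lemma extends the planar case of~\cite{Balls} from centers to regions. Its proof uses Voronoi cells, as in~\cite{Balls,BC}, and the construction of nets due to Pyrga and Ray~\cite{PR}.

\begin{lemma}\label{lem:regions}
There is a constant $c_0$ such that, for every family $\cQ$ of pairwise disjoint regions of $M$ and every $r\ge0$, the hypergraph $\cH_0$ with edges $B_r(V(Q))$, $Q\in\cQ$, satisfies $\tau(\cH_0)\le c_0\cdot\nu(\cH_0)$.
\end{lemma}

\begin{proof}
Say that a vertex is \emph{close} to $Q$ if it lies in $B_r(V(Q))$.

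\medskip\noindent\textbf{Claim 1.} For each $\cQ'\subseteq\cQ$ there is a planar graph on $\cQ'$ in which, for every vertex $x$, the regions close to $x$ induce a connected subgraph (possibly empty).

\medskip

Delete the edges in the interior of each $Q\in\cQ'$, and draw there a new vertex $v_Q$ adjacent to all of $V(Q)$. Assign each vertex of $M$ to a nearest set $V(Q)$ with $Q\in\cQ'$, breaking ties by a fixed order. The \emph{cell} of $Q$ consists of $v_Q$ and the vertices assigned to $Q$. If $v$ is assigned to $Q$, then so is each vertex of a shortest path from $v$ to $V(Q)$. No edge of this path was deleted, since only its last vertex belongs to a set $V(Q')$ with $Q'\in\cQ'$. The cells are therefore connected, and contracting them gives a planar graph.

Let $Q\in\cQ'$ be close to $x$, and take a shortest path in $M$ from $x$ to $V(Q)$. Each of its vertices is assigned to a region close to $x$. Each deleted edge on it lies in a region $Q'$ close to $x$, and can be bypassed through $v_{Q'}$. So $x$ is joined to $v_Q$ through cells of regions close to $x$, which proves the claim.

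\medskip\noindent\textbf{Claim 2.} The VC-dimension of $\cH_0$ is at most $4$.

\medskip

Otherwise there are vertices $y_1,\dots,y_5$ and regions $Q_{ij}$, for $i<j$, such that exactly $y_i$ and $y_j$ among the five are close to $Q_{ij}$. Assign each vertex of $B_r(\{y_1,\dots,y_5\})$ to a nearest $y_i$, breaking ties by index. The vertices assigned to $y_i$ are spanned by a tree $T_i$ and lie in $B_r(y_i)$. Thus $V(Q_{ij})$ avoids $T_k$ for $k\notin\{i,j\}$. Shortest paths from $y_i$ and from $y_j$ to $V(Q_{ij})$ have all their vertices in $T_i\cup T_j$.

Consequently $T_i$ and $T_j$ are joined by an edge of $M$, or by a curve through the interior of $Q_{ij}$ that avoids the five trees except at its ends. An edge between $T_i$ and $T_j$ lies in the interior of no other $Q_{kl}$. The ten connections are therefore internally disjoint, and give a plane graph with a $K_5$-minor. This contradiction proves the claim.

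\medskip

We now bound $\nu^*=\nu^*(\cH_0)$. There is a multiset of $n$ regions, with each vertex close to at most $q\ge2$ of them, such that $n/q=\nu^*$. Take these as objects and the vertices as witnesses. An exposed pair in a set $S$ consists either of the only two copies of a region in $S$, or of the ends of an edge of the graph of Claim 1, each having one copy in $S$. So Lemma~\ref{lem:sample} applies with $d=4$, and $\nu^*\le(8\ee+1)\nu(\cH_0)$.

Finally, let $y$ be an optimal fractional transversal. For $j\ge0$, consider the edges $e$ with $2^j\le y(e)<2^{j+1}$. Let $\cM_j$ be a maximal family of them whose pairwise intersections have weight at most $2^j/6$. The graph of Claim 1 for $\cM_j$ has at most $3|\cM_j|$ edges. A vertex lying in $p$ members of $\cM_j$ lies in both ends of at least $p-1$ of these edges. Therefore
\[2^j|\cM_j|\le\sum_{e\in\cM_j}y(e)\le\tau^*(\cH_0)+3|\cM_j|\cdot2^j/6,\]
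and $|\cM_j|\le2^{1-j}\tau^*(\cH_0)$.

By maximality, every edge of $\cH_0$ contains at least $1/12$ of the weight of some $e\in\bigcup_j\cM_j$. For a fixed $e$, Claim 2 and the $\varepsilon$-net theorem~\cite{HW} give a set of bounded size meeting all edges that contain $1/12$ of the weight of $e$. Since $\sum_j|\cM_j|\le4\tau^*(\cH_0)$, the lemma follows.
\end{proof}

\section{Planar digraphs}\label{sec:planar}

We use the duality theorem for arborescences of Edmonds and Fulkerson~\cite{Ful}. Let $Y$ be a finite set, let $o\in Y$, and give each ordered pair a nonnegative integer cost $\rho(y',y)$. Then there are a laminar family $\cU$ of nonempty subsets of $Y\setminus\{o\}$ and positive integers $z_U$, $U\in\cU$, such that $\sum_Uz_U$ is the minimum cost of a spanning arborescence directed away from $o$, and
\begin{equation}\label{eq:ful}
\sum_{U\in\cU:\ y\in U,\ y'\notin U}z_U\le\rho(y',y)\qquad\text{for all }y,y'\in Y.
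\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
We may assume that $G$ is connected. Draw $G$ in the plane, and add the arcs of $D$ next to the corresponding edges and vertices. This gives a plane multigraph $M$ with the same distances as $G$. Fix a face $o$ and write $\nu=\nu(\cH)$. It suffices to find $O(\nu)$ balls of radius $r$ meeting all directed cycles that have $o$ on their right side. The other cycles are handled by reversing all arcs.

A \emph{free move} goes from a face to a face, either across an edge of $G$ or across an arc of $D$ from its left to its right. A set of faces is \emph{closed} if no free move enters it from outside. The left side of a directed cycle is closed. Conversely, let $R$ be closed, nonempty, and not the set of all faces. Then the boundary of $R$ consists of arcs having $R$ on their left. These arcs alternate in direction around each vertex, so they contain a directed cycle.

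For a vertex $x$, let $F(x)$ be the set of faces incident with a vertex of $B_r(x)$. Say that $x$ \emph{splits} $R$ if $F(x)$ meets both $R$ and its complement. Since balls are connected, a vertex that splits the left side of a cycle $C$ lies in $B_r(C)$. Our aim is thus to split every nonempty closed set avoiding $o$.

\medskip

The minimal nonempty closed sets are strong components of the digraph of free moves, so they are pairwise disjoint regions. Let $\cQ$ consist of those avoiding $o$. Each $V(Q)$ with $Q\in\cQ$ contains a directed cycle. By Lemma~\ref{lem:regions}, there is a set $X_0$ of at most $c_0\nu$ vertices such that every $Q\in\cQ$ meets $F(x)$ for some $x\in X_0$.

Let $Y$ consist of $o$ and one face from each $F(x)$ with $x\in X_0$. Call a closed set \emph{alive} if no vertex of $X_0$ splits it. A nonempty alive set avoiding $o$ contains some $Q\in\cQ$, and hence all of $F(x)$ for some $x\in X_0$. So every nonempty alive set meets $Y$.

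Give the free moves length $0$. For each vertex $x$, add moves between all ordered pairs of faces in $F(x)$, of length $0$ if $x\in X_0$ and of length $1$ otherwise. Let $\rho$ be the resulting directed distance between faces, which is finite. A set is alive exactly when no move of length $0$ enters it.

Take a minimum arborescence on $Y$ for the costs $\rho$, with $\cU$ and $z_U$ as above. Realize its arcs by shortest sequences of moves, and let $X_1$ be the set of vertices responsible for the moves of length $1$. Then $|X_1|\le\sum_Uz_U$. A nonempty alive set avoiding $o$ meets $Y$, so one of the chosen moves enters it, and it is split by a vertex of $X_1$. It remains to bound $\sum_Uz_U$.

\medskip

For $y\in U\in\cU$, let $a_U(y)$ be the sum of $z_{U'}$ over all $U'\in\cU$ with $y\in U'\subsetneq U$. For $0\le j<z_U$, define
\[R_{U,j}=\{F:\ \rho(F,y)\le a_U(y)+j\text{ for some }y\in U\}.\]
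These sets are alive, and $R_{U,j}\cap Y=U$ by~\eqref{eq:ful}. If $U'\subsetneq U$, then $R_{U',j'}\subseteq R_{U,0}$ by the definition of $a_U$. If $U'\cap U=\emptyset$, then $R_{U',j'}\cap R_{U,j}$ is alive and avoids $Y$, so it is empty. It follows that the sets
\[A_{U,j}=R_{U,j+1}\setminus R_{U,j-1}\qquad(U\in\cU,\ j\text{ odd},\ 1\le j\le z_U-2)\]
are pairwise disjoint.

For each such pair $(U,j)$, choose a directed cycle $C_{U,j}$ in the boundary of $R_{U,j}$. If $x\in B_r(C_{U,j})$, then $x$ splits $R_{U,j}$. Any two faces of $F(x)$ are at distance at most $1$ in both directions, so $F(x)\subseteq A_{U,j}$. The sets $B_r(C_{U,j})$ are therefore pairwise disjoint, and $\nu\ge\sum_U(z_U-2)/2$. As $\cU$ is laminar, $|\cU|\le2|X_0|$. Hence
\[|X_0|+|X_1|\le|X_0|+2\nu+4|X_0|\le(5c_0+2)\nu.\qedhere\]
\end{proof}

\section{Fractional packings on surfaces}\label{sec:pack}

We need a theorem of Juvan, Malni\v c, and Mohar~\cite{JMM}: for each surface $\Sigma$ there is a constant $N$ such that any simple closed curves in $\Sigma$ that pairwise meet in at most one point fall into at most $N$ free homotopy classes. Uncrossing down to one crossing per pair is the method of~\cite{HMMV,STV}. The additional work below concerns one-sided curves.

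\begin{proof}[Proof of Theorem~\ref{thm:pack}]
Write $\nu^*(D)=n/q$, where $q\ge2$ and there is a multiset of $n$ directed cycles using each vertex at most $q$ times. Thicken each vertex of $D$ to a disc and each arc to a band. A family of closed directed walks can be drawn by using disjoint parallel strands in the bands, and a straight chord for each passage through a disc.

Suppose that two directed chords $ab$ and $cd$ cross. An \emph{exchange} replaces them by $ad$ and $cb$. Any third chord crosses the new pair at most as often as the old pair, so the total number of crossings drops. An exchange merges two closed walks or splits one into two.

Among all families of $n$ closed directed walks passing at most $q$ times through each vertex, and all their drawings, choose one of minimum total length and then with fewest crossings. All the walks are directed cycles, by minimality of the length. If two of them crossed twice, the crossings would be in different discs. Exchanging at both would merge the two cycles and split them again, contrary to our choice. So the curves are simple and pairwise cross at most once. Keep $m\ge n/N$ of them that are freely homotopic up to orientation.

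\medskip\noindent\textbf{Claim.} There are at least $m/4$ closed directed walks that are drawn as pairwise disjoint curves and pass at most $q$ times in total through each vertex.

\medskip

Two freely homotopic curves cross an odd number of times exactly when they are one-sided. If our curves are two-sided, they are already disjoint. Otherwise any two cross exactly once.

In that case, consider the covering of $\Sigma$ associated with the cyclic subgroup generated by one of the curves. It is an open M\"obius band, or $\Sigma$ is the projective plane and we obtain a M\"obius band by deleting a point outside all discs and bands. Each of our curves lifts homeomorphically to a one-sided simple closed curve in this M\"obius band. Any two of these lifts cross. Thus whenever two chords cross in $\Sigma$, their chosen lifts lie in the same lifted disc and cross there.

The first homology group of the M\"obius band is $\ZZ$. A simple closed curve has class $\pm1$ if it is one-sided, and $0$ or $\pm2$ otherwise. Keep at least $m/2$ of our curves whose lifts have the same class, and perform exchanges until no crossing is left. A chord that crosses one of the two new chords crossed one of the two old ones. Hence crossing chords always have their lifts in a common disc, and every exchange can be carried out on the lifts too. Exchanges preserve the sum of the homology classes, which has absolute value at least $m/2$. The final curves are simple and disjoint, so there are at least $m/4$ of them. This proves the claim.

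\medskip

Apply Lemma~\ref{lem:sample} with these curves as objects and the discs as witnesses. In a set $S$ of curves, each exposed pair can be joined inside its own disc without meeting another curve of $S$. So the exposed pairs form a graph embeddable in $\Sigma$. By Euler's formula there are at most $d|S|$ of them, where $d$ depends only on $\Sigma$. We obtain at least
\[\frac{n}{4N(2\ee dq+1)}\ge\frac{\nu^*(D)}{4N(2\ee d+1)}\]
vertex-disjoint closed directed walks, and each contains a directed cycle.
\end{proof}

\section{Fractional transversals on surfaces}\label{sec:cover}

The flatness theorem (see~\cite{KL}) states that for each $g$ there is a constant $w_g$ with the following property. If a convex body contains no point of a full-rank lattice $\Lambda$ of dimension between $1$ and $g$, then some nonzero linear form that is integral on $\Lambda$ varies by at most $w_g$ on the body.

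Let $\Sigma$ be orientable, with $H=H_1(\Sigma;\ZZ)\cong\ZZ^g$. For a digraph $D$ embedded in $\Sigma$, let $L(D)\subseteq H\otimes\mathbb R$ be the span of the homology classes of its directed cycles. A \emph{circulation} is a nonnegative function on the arcs that satisfies flow conservation. It is \emph{feasible} if at most one unit enters each vertex. The use of face potentials below is standard for flows on surfaces (see~\cite{CEN}).

\begin{lemma}\label{lem:flat}
If $L(D)\ne\{0\}$, there is a set $X$ of at most $12w_g\tau^*(D)$ vertices such that $\dim L(D-X)<\dim L(D)$.
\end{lemma}

\begin{proof}
Put $\lambda=\nu^*(D)=\tau^*(D)$, $L=L(D)$, and $\Lambda=H\cap L$. Let $K$ be the set of homology classes of feasible circulations. It is a full-dimensional polytope in $L$ containing $0$.

\medskip\noindent\textbf{Claim.} If $\xi\in\Lambda\setminus\{0\}$, $s>0$, and $s\xi\in K$, then $s\le\lambda$.

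\medskip

Extend the drawing of $D$ to a cell decomposition of $\Sigma$. Let $f$ be a feasible circulation of class $s\xi$, extended by $0$ on the new edges. We can write $f/s=\sigma+\partial\psi$, where $\sigma$ is an integral $1$-cycle of class $\xi$ and $\psi$ is a real function on the faces. Here $\partial\psi(e)$ is the value of $\psi$ on the left of $e$ minus its value on the right.

For $\theta$ uniform in $[0,1)$, let $f_\theta=\sigma+\partial\lfloor\psi+\theta\rfloor$. For each edge $e$, the number $f_\theta(e)$ is the floor or the ceiling of $f(e)/s$, and has expectation $f(e)/s$. So $f_\theta$ is an integral circulation in $D$ of class $\xi\ne0$, and its support contains a directed cycle $C_\theta$. Each vertex lies on $C_\theta$ with probability at most $1/s$. The weights $s\Pr(C_\theta=C)$ form a fractional matching of value $s$, which proves the claim.

\medskip

Thus $K'=K/(2\lambda)$ contains no nonzero point of $\Lambda$. Let $v$ be a point of $K'$ of largest Euclidean norm. The body $(K'+2v)/3$ is contained in $K'$ and avoids $0$. By the flatness theorem there is a nonzero linear form $u$, integral on $\Lambda$, that varies by at most $6w_g\lambda$ on $K$. Since $0\in K$, we have $|u|\le6w_g\lambda$ on $K$.

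The lattice $\Lambda$ is a direct summand of $H$, and the integral $1$-cycles form a direct summand of the integral $1$-chains. Hence there are integer arc weights $\omega$ such that $u$ takes the value $\sum_e\omega(e)f(e)$ on the class of any circulation $f$.

Maximizing this sum over feasible circulations is a network flow problem, after splitting each vertex into an arc of capacity $1$. Its dual therefore has an integral optimal solution. This consists of integers $\pi(x)$ and $z(x)\ge0$ on the vertices with
\[\sum_xz(x)\le6w_g\lambda,\qquad\omega(ab)\le\pi(b)-\pi(a)+z(b)\quad\text{for every arc }ab.\]
The support of $z$ has at most $6w_g\lambda$ vertices, and every directed cycle $C$ avoiding it has $\omega(C)\le0$. Do the same for $-\omega$, and let $X$ be the union of the two supports. Then $u$ vanishes on $L(D-X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Suppose first that $\Sigma$ is orientable. Applying Lemma~\ref{lem:flat} at most $g$ times, we delete at most $12gw_g\tau^*(D)$ vertices and obtain a digraph $D'$ with $L(D')=\{0\}$.

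Let $S$ be a strong component of $D'$. It has a circulation that is positive on every arc. Adding a large multiple of it turns any real $1$-cycle of $S$ into a circulation, so the directed cycles of $S$ span its cycle space. All closed curves in a regular neighborhood of $S$ are thus null-homologous in $\Sigma$. No two of them can cross exactly once, so this neighborhood has genus $0$ and $S$ is planar. Theorem~\ref{thm:planar} with $r=0$, applied to each strong component, gives $\tau(D')\le c\,\nu(D')\le c\,\tau^*(D)$.

If $\Sigma$ is not orientable, let $\widetilde D$ be the preimage of $D$ in the orientable double cover. The preimage of a directed cycle contains a directed cycle, so $\tau(D)\le\tau(\widetilde D)$. The image of a directed cycle also contains a directed cycle, so fractional transversals lift and $\tau^*(\widetilde D)\le2\tau^*(D)$. The result follows from the orientable case.
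\end{proof}

\section{Vortices}\label{sec:vortex}

A graph $\Gamma$ is \emph{$h$-nearly embedded} if $\Gamma=\Gamma_0\cup\Gamma_1\cup\dots\cup\Gamma_p$, where $p\le h$ and the following hold.
\begin{itemize}
\item $\Gamma_0$ is embedded in a surface of Euler genus at most $h$. There are disjoint closed discs $\Delta_1,\dots,\Delta_p$ such that $\Gamma_0$ meets $\Delta_i$ exactly in vertices $u_{i,1},\dots,u_{i,n_i}$, which appear in this order on its boundary.
\item The \emph{vortices} $\Gamma_1,\dots,\Gamma_p$ are disjoint, and $V(\Gamma_i)\cap V(\Gamma_0)=\{u_{i,1},\dots,u_{i,n_i}\}$.
\item $\Gamma_i$ has a path decomposition $(X_{i,1},\dots,X_{i,n_i})$ with $u_{i,j}\in X_{i,j}$ and $|X_{i,j}|\le h$.
\end{itemize}
Let $Z$ be the set of all vertices of the vortices. The next two lemmas are versions of known facts, see~\cite{Gro,TW} and~\cite{DFHT} respectively. We include their short proofs.

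\begin{lemma}\label{lem:vortex}
There is a constant $w(h)$ such that any minor of $\Gamma$ having a model in which every branch set meets $Z$ has treewidth at most $w(h)$.
\end{lemma}

\begin{proof}
Let $U$ be the set of all vertices $u_{i,j}$. If $B$ is a branch set, then every component of $\Gamma_0[B\cap V(\Gamma_0)]$ meets $U$. Span these components by disjoint trees, each containing exactly one vertex of $U$, and contract each tree onto that vertex. Delete the vertices of $\Gamma_0-U$ lying in no branch set. The resulting graph $\Gamma'$ has vertex set $Z$ and still contains the given minor.

Add to $\Gamma_0$ the edges $u_{i,j}u_{i,j+1}$, and a vertex inside each $\Delta_i$ adjacent to all $u_{i,j}$. Performing the same contractions and deletions gives a graph $J$ of Euler genus at most $h$ that is dominated by at most $h$ vertices. Its components have diameter less than $3h$. Graphs of bounded genus and bounded diameter have bounded treewidth~\cite{Epp}.

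In a tree decomposition of $J$, drop the added vertices and replace each $u_{i,j}$ by $X_{i,j}$. The indices $j$ for which $X_{i,j}$ contains a given vertex form an interval, and hence correspond to a path of $J$. So we get a tree decomposition of $\Gamma'$ of bounded width.
\end{proof}

The \emph{$k$-cylinder} is the Cartesian product of a path on $k$ vertices and a cycle on $2k$ vertices. Its \emph{rows} are the $k$ copies of the cycle.

\begin{lemma}\label{lem:grid}
Let $k\ge\ell^2(\ell+1)$, and mark one vertex in each row of the $k$-cylinder. Then there is a model of the $\ell\times\ell$ grid in which every branch set contains a marked vertex.
\end{lemma}

\begin{proof}
First, any $\ell$ consecutive vertices of row $i$ can be linked to any $\ell$ consecutive vertices of row $i+\ell+1$, in order, by disjoint paths between these rows. By symmetry, assume that the first are in columns $1,\dots,\ell$ and the second in columns $s+1,\dots,s+\ell$, with $0\le s\le k$. The $j$-th path follows column $j$ to row $i+\ell+1-j$, then this row to column $s+j$, and then that column to row $i+\ell+1$.

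For $a,b\in\{0,\dots,\ell-1\}$, take $\ell$ consecutive vertices in row $1+(a\ell+b)(\ell+1)$ such that the $(b+1)$-th is marked. Linking these sets in turn gives $\ell$ disjoint paths. Cut each path into $\ell$ subpaths, one for each value of $a$, containing its vertices in the chosen rows for that value. Each subpath contains a marked vertex. It is adjacent to the next subpath of the same path, and to the corresponding subpath of the next path.
\end{proof}

We use two facts on directed treewidth. The first is part of its definition~\cite{JRST}. If $D$ has directed treewidth less than $w$, then there are a rooted tree, a partition $(W_s)$ of $V(D)$ indexed by its nodes, and sets $X_e\subseteq V(D)$ indexed by its edges, with the following properties. Let $W_{\ge s}$ be the union of the parts in the subtree at $s$.
\begin{itemize}
\item If $e$ joins $s$ to its parent, then $X_e$ meets every directed cycle that meets both $W_{\ge s}$ and its complement.
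\item For each node $s$, the set $Y_s=W_s\cup\bigcup_{e\ni s}X_e$ has at most $w$ vertices.
\end{itemize}

The second is the Directed Grid Theorem of Kawarabayashi and Kreutzer~\cite{KK}: a digraph whose directed treewidth is large in terms of $k$ has the cylindrical grid of order $k$ as a butterfly minor. Directed cycles lift through butterfly contractions. So the underlying graph then has a model of the $k$-cylinder in which the branch sets of each row together contain a directed cycle.

\begin{lemma}\label{lem:near}
For each $h$ there is a constant $c'_h$ such that $\tau(D)\le c'_h\cdot\nu(D)$ whenever the underlying graph of $D$ is a subgraph of an $h$-nearly embedded graph.
\end{lemma}

\begin{proof}
The digraph $D-Z$ embeds in one of finitely many surfaces. By Theorems~\ref{thm:pack} and~\ref{thm:cover}, it has a transversal $X$ of size $O_h(\nu(D))$. Every directed cycle of $D'=D-X$ meets $Z$.

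Let $\ell=w(h)+1$ and $k=\ell^2(\ell+1)$. Suppose that $D'$ had a model of the $k$-cylinder as above. Then each row would have a branch set meeting $Z$. Lemma~\ref{lem:grid} would give a model of the $\ell\times\ell$ grid in which all branch sets meet $Z$, contrary to Lemma~\ref{lem:vortex}. So the directed treewidth of $D'$ is less than some constant $w$ depending only on $h$.

We finish with the usual greedy argument (see~\cite{AKKW}), showing by induction that $\tau(D'')\le w\,\nu(D'')$ for every induced subdigraph $D''$ of $D'$. If $D''$ is not acyclic, let $s$ be a deepest node such that $W_{\ge s}$ contains a directed cycle of $D''$. A directed cycle of $D''$ that meets $W_{\ge s}$ and avoids $Y_s$ would lie in $W_{\ge s'}$ for a child $s'$ of $s$, which is impossible. Hence $\tau(D'')\le w+\tau(D''-W_{\ge s})$, while $\nu(D'')\ge1+\nu(D''-W_{\ge s})$.
\end{proof}

\section{Linear bound}\label{sec:main}

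The \emph{torso} of a bag $V_x$ in a tree decomposition of $G$ is obtained from $G[V_x]$ by making $V_x\cap V_y$ a clique for each neighbor $y$ of $x$. The Graph Minor Structure Theorem~\cite{GM16} (see~\cite{Die} for this form) gives an integer $h=h(t)$ such that every $K_t$-minor-free graph has a tree decomposition in which each torso becomes $h$-nearly embedded after deleting at most $h$ \emph{apex} vertices.

In a clique minor of an $h$-nearly embedded graph, at most $w(h)+1$ branch sets meet $Z$, by Lemma~\ref{lem:vortex}. The other branch sets lie in the surface. So these graphs exclude some fixed clique as a minor. Their minors therefore have average degree at most some $d=d(h)$ (see~\cite{Die}). It also follows that adjacent bags share at most $a=a(h)$ vertices. Set
\[c_t=a+h+(d+1)c'_h.\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a rooted tree decomposition $(V_x)$ of the underlying graph of $D$, as above. For a node $x$, let $U_x$ be the set of vertices that appear only in bags of the subtree at $x$. We prove $\tau(D')\le c_t\nu(D')$ for all induced subdigraphs $D'$ of $D$, by induction on the number of vertices.

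We may assume that $D'$ is not acyclic. Let $x$ be a deepest node such that $U_x$ contains a directed cycle of $D'$, and let $m\ge1$ be the maximum number of disjoint such cycles. Let $A$ consist of the apex vertices of $V_x$ and the vertices that $V_x$ shares with its parent bag. Thus $|A|\le a+h$.

Define a digraph $D^*$ on $(V_x\cap V(D'))\setminus A$ as follows. It has an arc $uv$, possibly a loop, whenever $D'$ has a directed walk of positive length from $u$ to $v$ whose internal vertices, if any, all lie in $U_y$ for a single child $y$ of $x$. The underlying graph of $D^*$ is a subgraph of the torso of $V_x$ minus its apex vertices. By Lemma~\ref{lem:near}, $D^*$ has a transversal $X$ with $|X|\le c'_h\nu(D^*)$.

\medskip\noindent\textbf{Claim 1.} $A\cup X$ meets every directed cycle of $D'$ that meets $U_x$.

\medskip

Such a cycle $C$, if it avoids $A$, lies in $U_x$. The set $U_x\setminus V_x$ is the union of the pairwise nonadjacent sets $U_y$, where $y$ ranges over the children of $x$. By the choice of $x$, the cycle $C$ meets $V_x$. Its vertices in $V_x$ form a directed cycle of $D^*$, which meets $X$.

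\medskip\noindent\textbf{Claim 2.} $\nu(D^*)\le(d+1)m$.

\medskip

Take $\nu(D^*)$ disjoint directed cycles of $D^*$. Contracting them in the torso, and deleting all other vertices, gives a graph of average degree at most $d$. So at least $\nu(D^*)/(d+1)$ of them are pairwise nonadjacent in the torso. Replace their arcs by the corresponding walks of $D'$. Two of the resulting closed walks cannot enter the same $U_y$, because $V_x\cap V_y$ is a clique of the torso. These closed walks are thus disjoint and contained in $U_x$, and each contains a directed cycle.

\medskip

By the two claims and the induction hypothesis,
\[\tau(D')\le|A|+|X|+\tau(D'-U_x)\le c_t\,m+c_t\,\nu(D'-U_x)\le c_t\,\nu(D').\qedhere\]
\end{proof}

\section{Conclusion}\label{sec:concl}

We first show that linear bounds stop at classes excluding a minor.

\begin{proof}[Proof of Corollary~\ref{cor:char}]
One direction is Theorem~\ref{thm:main}. For the other, suppose that every complete graph is a minor of some graph in $\mathcal C$, and fix $c$. By Alon's lower bound, there is a digraph $D$ with $\tau(D)>c\,\nu(D)$.

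Replace each vertex $v$ by a directed path with a distinguished vertex $v^*$. Attach the arcs entering $v$ to distinct vertices before $v^*$, and the arcs leaving $v$ to distinct vertices after $v^*$. Every directed cycle meeting this path contains $v^*$, so $\tau$ and $\nu$ are unchanged. The new digraph is an orientation of a graph $F$ of maximum degree at most $3$.

The graph $F$ is a minor, and hence a topological minor, of some graph in $\mathcal C$. Thus $\mathcal C$ contains a subdivision of $F$. Orient each of its subdivided edges as a directed path, following the corresponding arc. This again leaves $\tau$ and $\nu$ unchanged.
\end{proof}

We have proved the bound for neighborhoods of directed cycles, with a constant independent of the radius, only in planar graphs. We conjecture that Theorem~\ref{thm:planar} holds for $K_t$-minor-free graphs, with $c$ depending only on $t$. This would contain both Theorem~\ref{thm:main} and the main theorem of~\cite{Balls}. One step that we could not extend is the integrality of the dual solution in Lemma~\ref{lem:flat}, when the capacities are placed on balls instead of vertices.

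It is also open whether Theorem~\ref{thm:main} holds with vertex capacities. This would cover arc-disjoint cycles, and would give an approximate form of the Lucchesi-Younger theorem for planar digraphs in every proper minor-closed class.

\end{document}
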